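\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\dist}{dist}
\newcommand{\brd}[2]{\underbrace{#1\cdots}_{#2}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathbf i}

\begin{document}

\title{Standard homomorphisms to Artin monoids of types $A$ and $B$}
\author{Claude}
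\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all standard homomorphisms from an arbitrary Artin monoid to an Artin monoid of type $A$ or $B$. Berenstein, Greenstein and Li did this for disjoint homomorphisms. We show that every braid relation between the Garside elements of two standard parabolic submonoids of a braid monoid is obtained by iterated cabling from seven infinite families, seven sporadic pairs and three trivial ones, and we compute its minimal length. For codomains of types $A$ and $B$, this proves three conjectures of these authors and corrects a fourth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A homomorphism of Artin monoids is called \emph{standard} if it sends each generator to the Garside element $T_{w_\circ^J}$ of a parabolic submonoid of finite type. Berenstein, Greenstein and Li introduced these homomorphisms in \cite{BGL}, because each of them descends both to Coxeter groups and to Hecke monoids. They posed the following problem.

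\begin{problem}\label{prob}
Find all standard homomorphisms between two given Artin monoids.
\end{problem}

Their main result \cite[Theorem 5.4 and \S5.7]{BGL} solves it when the codomain is of type $A$ or $B$, the domain is irreducible of finite type, and the subsets $J$ attached to the generators are pairwise disjoint. It extends the classification of admissible partitions and LCM homomorphisms \cite{Mue,Cri,Cas}. For overlapping subsets, \cite[Section 6]{BGL} gives several families of examples, and conjectures for domains of rank two. In this paper we solve Problem~\ref{prob} for codomains of types $A$ and $B$, with no assumption on the domain or on the subsets.

Let $\Br^+_m\subset\Br_m$ be the braid monoid and the braid group on $m$ strands, with generators $T_1,\dots,T_{m-1}$. A subset $J\subset[1,m-1]$ divides $[1,m]$ into intervals called \emph{$J$-blocks}, where $i$ and $i+1$ lie in the same block if and only if $i\in J$. We identify $J$ with the composition of $m$ formed by the sizes of its blocks, and use exponents for repeated parts. We write $J^*$ for the reversed composition, $w_J$ for the permutation reversing each block, and $\Delta_J=T_{w_\circ^J}$ for the product of the half twists on the blocks. Put
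\[
N(J,K)=\min\{d\ge1: \brd{\Delta_J\Delta_K}{d}=\brd{\Delta_K\Delta_J}{d}\}\in\ZZ_{>0}\cup\{\infty\}.
\]
The relation of length $d$ holds if and only if $N(J,K)$ divides $d$ \cite[Lemma 2.1]{BGL}. So the task is to compute $N(J,K)$.

Call a partition of $[1,m]$ into intervals $X_1<\dots<X_n$ \emph{invariant} if $w_J$ and $w_K$ permute its parts. A pair $(J,K)$ with $m\ge2$ is \emph{primitive} if all its invariant partitions have $n=1$ or $n=m$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(J,K)$ be primitive. Then $N(J,K)<\infty$ if and only if, up to interchanging $J$ and $K$ and reversing both, $(J,K)$ occurs in the table below. The last column gives $N(J,K)$.
\[
\begin{array}{l|c|c|c|c|c}
\text{row}&J&K&&\kappa&N(J,K)\\\hline
0&(1,1),\ (2)\text{ or }(3)&J&&&1\\
1&[1,h-1]\cap(1+2\ZZ)&[1,h-1]\cap2\ZZ&h\ge2&1/h&h\\
1^\circ&\multicolumn{2}{c|}{\text{row 1 with a point inserted after }i}&1\le i<h&1/h&h\text{ if }2i=h,\text{ else }2h\\
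2&(h-1,1)&(h)&h\ge3&(h-1)/h&2h\\
3&(h-1,1)&(1,h-1)&h\ge4&(h-2)/h&h\\
4&(2^h,1)&(2h+1)&h\ge2&(h+1)/(2h+1)&4h+2\\
5&(2^{\lceil h/2\rceil},1,2^{\lfloor h/2\rfloor})&(1,2h)&h\ge2&h/(2h+1)&4h+2\\
5^\circ&(2^{\lceil h/2\rceil},1,1,2^{\lfloor h/2\rfloor})&(1,2h+1)&h\ge2&h/(2h+1)&4h+2\\
6&(3,1,2)&(1,4,1)&&1/3&6\\
6^\circ&(3,1,1,2)&(1,5,1)&&1/3&6\\
7&(1,4,1,2)&(2,1,4,1)&&1/4&8\\
7^\circ&(1,4,1,1,2)&(2,1,5,1)&&1/4&8\\
8&(4,1,2,1,2)&(1,8,1)&&2/5&10\\
8^\circ&(4,1,1,2,1,2)&(1,9,1)&&2/5&10\\
9&(1,4,1,2)&(8)&&5/8&16
\end{array}
\]
\end{theorem}

Here $\kappa=(\ell(\Delta_J)+\ell(\Delta_K))/(m(m-1))$, where $\ell$ is the length. In row $1^\circ$ the new point enlarges the block $\{i,i+1\}$ of one composition to a block of size three, and forms a block by itself in the other.

An arbitrary pair reduces to primitive ones as follows. An invariant partition defines a \emph{quotient} pair $(\bar J,\bar K)$ on $[1,n]$, where $i\in\bar L$ if and only if $\max X_i\in L$. For $L\in\{J,K\}$ let $L_i$ be the composition of $|X_i|$ cut out by the $L$-blocks on $X_i$. Consider the graph on $[1,n]$ whose edges are the transpositions of $w_{\bar J}$ and of $w_{\bar K}$; this is the meander graph of \cite{DK}. Its components are cycles and paths. A path $O$ has two \emph{ends}, namely the two pairs $(i,L)$ with $i\in O$ and $w_{\bar L}(i)=i$. If they are $(i,L)$ and $(j,M)$, set
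\[
\nu(O)=\begin{cases}|O|\,N(L_i,M_j),&|O|\text{ odd},\\ |O|\,N(L_i,M_j^*),&|O|\text{ even}.\end{cases}
\]

\begin{theorem}\label{thm:cable}
For every invariant partition, $N(J,K)$ is the least common multiple of $N(\bar J,\bar K)$ and of the $\nu(O)$, where $O$ runs over all paths. In particular, it is finite if and only if all these numbers are finite.
\end{theorem}

A coarsest invariant partition with $n\ge2$ has a primitive quotient, and its parts have fewer than $m$ points. Thus the two theorems determine $N(J,K)$ for all pairs. They also produce all pairs with $N(J,K)<\infty$, by repeated substitution into the table.

The unfolding $\Br^+(B_n)\to\Br^+_{2n}$ is injective and sends $T_{w_\circ^J}$ to $\Delta_{J\cup(2n-J)}$ \cite{Cri}. Hence we obtain the solution of Problem~\ref{prob}.

\begin{corollary}
Let $\widehat M=(\widehat m_{ij})$ be any Coxeter matrix. The standard homomorphisms $\Br^+(\widehat M)\to\Br^+_m$ correspond to the families $(J_i)$ of compositions of $m$ such that the number $N(J_i,J_j)$, given by Theorems~\ref{thm:main} and~\ref{thm:cable}, divides $\widehat m_{ij}$ whenever $\widehat m_{ij}<\infty$. Those to $\Br^+(B_n)$ correspond to such families with $m=2n$ and $J_i=J_i^*$ for all $i$.
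\end{corollary}

In Section~\ref{sec:app} we apply this to the first four conjectures of \cite[\S6.5]{BGL}. The conjectured list of homomorphisms from $\Br^+(A_2)$ is complete for codomains of types $A$ and $B$. The list for $\Br^+(B_2)$ is complete in type $B$ but not in type $A$, and we give the correct one. Both conjectured families in type $A$ exist. Codomains of type $D$ and of exceptional types are not treated here.

Row 1 is classical \cite{BrSa}, and row $1^\circ$ is contained in \cite[Theorem 5.4]{BGL}. Rows 2 and 3 are special cases of a conjecture in \cite[\S6.5]{BGL}. The smallest members of rows 2, 3 and $5^\circ$ occur in \cite[\S\S6.2, 6.4]{BGL}. We have not found rows 6--9 in the literature. Braid relations between products of Dehn twists were studied in \cite{Mor,dP}.

The converse part of \cite[Theorem 5.4]{BGL} was proved with the Burau representation. We use Nielsen--Thurston theory instead, together with the familiar techniques of round curves \cite{BGN} and tubes \cite{GW}. For a primitive pair, a braid relation forces $\Delta_J\Delta_K$ to be periodic. Combined with complex conjugation, $\Delta_J$ and $\Delta_K$ then give two involutions generating a finite dihedral group of mapping classes. Realizing this group in the plane attaches an angle to every strand and to every pair of strands. These angles restrict the blocks so much that a count of crossings finishes the classification.

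\section{Preliminaries}

\subsection{General notation}
We regard $J$ and $K$ as two \emph{colours}. If $L$ is one of them, $L'$ is the other. Elements of $[1,m]$ are \emph{points}, and a block of size one is a \emph{singleton}. A \emph{gap} is a pair $\{i,i+1\}$; when comparing positions we place it at $i+\frac12$. A gap which lies in no $L$-block is an \emph{$L$-cut}. A gap $g$ which lies in an $L$-block has a \emph{mirror} gap $w_Lg$ in that block. An \emph{orbit} of gaps is a class of the equivalence relation generated by taking mirrors in both colours.

Put $\ep_L(i)=\sgn(w_L(i)-i)$. A point is a \emph{source} if $\ep_J+\ep_K>0$, a \emph{sink} if $\ep_J+\ep_K<0$, and a \emph{hub} if $\ep_J=\ep_K=0$.

We write $\Delta=\Delta_{(m)}$, and ${}^{op}$ for the anti-involution fixing the $T_i$. Then $\Delta_J^{op}=\Delta_J$ and $\Delta\Delta_J=\Delta_{J^*}\Delta$. Hence
\begin{equation}\label{eq:double}
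(\Delta_J\Delta)^d=\brd{\Delta_J\Delta_{J^*}}{d}\,\Delta^d,\qquad (\Delta\Delta_J)^d=\brd{\Delta_{J^*}\Delta_J}{d}\,\Delta^d .
\end{equation}
A relation of odd length forces the two elements to have equal lengths. So $N(J,(m))=2N(J,J^*)$ for $J\ne(m)$.

\subsection{Periodic braids}\label{subs:per}
Let $m\ge3$. A braid is \emph{periodic} if a nonzero power of it lies in the centre $\langle\Delta^2\rangle$. The group $\Br_m$ is torsion free, and every periodic braid is conjugate to a power of $T_1\cdots T_{m-1}$ or of $T_1^2T_2\cdots T_{m-1}$ (see \cite{GM}). Consequently, if $g$ is periodic and $\ell(g)/(m(m-1))=p/q$ in lowest terms, then $g^q=\Delta^{2p}$, and the permutation of $g$ has order $q$.

We also use two standard facts about mapping classes \cite{BLM,FM,McC}. First, a class which is neither periodic nor pseudo-Anosov has a nonempty canonical reduction system. This system is preserved by every homeomorphism conjugating the class to itself or to its inverse. Second, a class of infinite order commuting with a pseudo-Anosov class is pseudo-Anosov.

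\subsection{Real structures}\label{subs:real}
Let $m\ge3$. Let $Z$ be the space of tuples $(z_1,\dots,z_m)$ of distinct complex numbers with sum zero, modulo positive scalars. Let $Y$ be its universal cover, with a base point $y_0$ over the equally spaced increasing real tuple. The group $\Br_m=\pi_1(Z/S_m)$ acts on $Y$, the $T_i$ being counterclockwise half twists.

The rotations $z\mapsto e^{\ii s}z$ lift to a flow $R_s$ commuting with $\Br_m$. This flow makes $Y$ a principal $\RR$-bundle over the Teichm\"uller space $\mathcal T$ of the sphere with $m+1$ punctures. Complex conjugation lifts to an involution $\rho$ fixing $y_0$, and
\[
\rho g\rho=(g^{op})^{-1}\quad(g\in\Br_m),\qquad \rho R_s\rho=R_{-s}.
\]
So $g\rho$ is an involution whenever $g=g^{op}$. We call these involutions \emph{real structures}.

\begin{lemma}\label{lem:fix}
\textup{(a)} The fixed set in $Y$ of a real structure is connected.

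\textup{(b)} If $\tau,\tau'$ are real structures and $\tau'\tau$ is periodic, then there are $y\in\Fix\tau$ and $\theta\in\RR$ with $R_\theta y\in\Fix\tau'$.

\textup{(c)} A periodic braid $g$ with $g=g^{op}$ is a power of $\Delta$.
\end{lemma}

\begin{proof}
A real structure acts on $\mathcal T$ by an isometry. Its fixed set there is connected, because Teichm\"uller geodesics are unique. It reverses the fibre over each fixed point, and so fixes exactly one point of that fibre. This gives (a).

In (b), $\tau$ and $\tau'$ generate a finite subgroup of the extended mapping class group. By the Nielsen realization theorem \cite{Ker}, such a subgroup fixes a point of $\mathcal T$. Take the fixed points of $\tau$ and $\tau'$ in the fibre over it.

For (c), apply (b) to $\rho$ and $g\rho$. We get $y\in\Fix\rho$ with $gy=R_{2\theta}y$. By (a), $\Fix\rho$ is the lift through $y_0$ of the chamber of increasing real tuples. Thus $e^{2\ii\theta}$ maps a real tuple to a real tuple, and $2\theta=j\pi$ with $j\in\ZZ$. Now $R_{j\pi}\Fix\rho=\Delta^j\Fix\rho$, and $\Fix\rho$ embeds in $Z/S_m$. Hence $g=\Delta^j$.
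\end{proof}

\section{Reduction to periodic braids}

\subsection{Cabling}
\begin{proof}[Proof of Theorem~\ref{thm:cable}]
If a part $X_i$ contains an $L$-cut, then $w_L(X_i)$ is an interval only if $X_i$ is a union of $L$-blocks. So each block is contained in a part or is a union of parts, and $w_L$ permutes the parts as $w_{\bar L}$ does. It follows that $\Delta_L$ is the braid $\Delta_{\bar L}$ with its strands thickened to tubes, and with $\Delta_{L_i}$ inserted in the $i$th tube. If $w_{\bar L}(i)\ne i$, the inserted braid is the half twist of the whole tube.

Every word in $\Delta_J,\Delta_K$ is therefore given by an outer braid and by one inner braid for each tube. All of these can be recovered by deleting strands. So two words are equal if and only if their outer braids and their inner braids agree.

For the two alternating words of length $d$, the outer braids agree if and only if $N(\bar J,\bar K)$ divides $d$. Assume that it does. A tube on a cycle receives $d$ half twists in either word.

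Let $O$ be a path with $q$ vertices. The permutation $w_{\bar J}w_{\bar K}$ is a $q$-cycle on $O$, so $d=qd'$ with $d'\in\ZZ$. Let $u,v$ be the braids inserted at the two ends of $O$, and let $D$ be the half twist of the tube. The two words send a given tube along $O$ in opposite directions. Hence, for some $0\le h<q$, its inner braids are
\[
D^huD^{q-1}vD^{q-1}u\cdots D^{q-1-h}\qquad\text{and}\qquad D^{q-1-h}vD^{q-1}uD^{q-1}v\cdots D^{h},
\]
each with $d'$ letters from $\{u,v\}$. Move all powers of $D$ to the right, using that $D^2$ is central. The two braids are then equal if and only if $u$ and $D^{q-1}vD^{1-q}$ satisfy the relation of length $d'$. This means that $\nu(O)$ divides $d$.
\end{proof}

\subsection{Primitive pairs}
\begin{proposition}\label{prop:periodic}
If $m\ge3$, the pair $(J,K)$ is primitive and $N=N(J,K)<\infty$, then $\Delta_J\Delta_K$ is periodic.
\end{proposition}

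\begin{proof}
The braid $z=(\Delta_J\Delta_K)^N=(\Delta_K\Delta_J)^N$ is ${}^{op}$-invariant and commutes with $\Delta_J$ and $\Delta_K$. Suppose that it is not periodic. Then one of $\Delta_J,\Delta_K$ is different from $1$ and $\Delta$. That braid is reducible and has infinite order modulo the centre, so $z$ is not pseudo-Anosov.

Thus $z$ has a nonempty canonical reduction system. It is preserved by $\Delta_J$, by $\Delta_K$, and by complex conjugation, which inverts $z$. Conjugation fixes every puncture, and disjoint curves enclosing the same punctures are isotopic. So conjugation preserves each curve of the system.

Choose geodesic representatives for a conjugation invariant hyperbolic metric. Conjugation reverses each curve, so each curve meets the real line exactly twice and encloses an interval of punctures. The outermost curves and the punctures outside them form an invariant partition with $1<n<m$. This contradicts primitivity.
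\end{proof}

\section{Classification of primitive pairs}

In this section we prove the ``only if'' part of Theorem~\ref{thm:main}. The pairs with $m=2$, and the primitive pairs with $J=K$, are in rows 0 and 1. So we consider a primitive pair with $m\ge3$, $J\ne K$ and $N(J,K)<\infty$.

\subsection{Rotation data}
\begin{definition}
A \emph{rotation datum} for $(J,K)$ consists of an angle $\theta\in(0,\pi)$, of \emph{phases} $\varphi_L(i)\in\RR/2\pi\ZZ$ for the points other than hubs, and of real numbers $\beta_L\{i,j\}$ for all pairs of points, such that:
\begin{itemize}
\item[(R1)] $\varphi_J+\varphi_K=\theta$, $\varphi_L\circ w_L=-\varphi_L$ and $\ep_L=\sgn\sin\varphi_L$.
\item[(R2)] $\beta_J+\beta_K=\theta$. Moreover, $\beta_L\{i,j\}+\beta_L\{w_Li,w_Lj\}$ equals $\pi$ if $i,j$ lie in one $L$-block, and $0$ otherwise.
\item[(R3)] Let $i<j$. If $\ep_L(i)\ne\ep_L(j)$, or if both vanish, then $\beta_L\{i,j\}$ lies in $(-\pi,\pi)$ and has the sign of $\ep_L(i)-\ep_L(j)$. In particular, it is $0$ when both vanish.
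\item[(R4)] If $i,j$ have different phases, then $\beta_L\{i,j\}\equiv\frac12(\varphi_L(i)+\varphi_L(j)+\pi)\pmod\pi$.
\end{itemize}
\end{definition}

Summing (R2) over all pairs gives
\begin{equation}\label{eq:theta}
\theta\, m(m-1)=\pi(\ell(\Delta_J)+\ell(\Delta_K)).
\end{equation}

\begin{proposition}
If $m\ge3$, $J\ne K$ and $\Delta_J\Delta_K$ is periodic, then $(J,K)$ has a rotation datum.
\end{proposition}

\begin{proof}
Consider the real structures $\rho_K=\Delta_K\rho$ and $\rho_J=\rho\Delta_J$. The involution $\rho_L$ covers the map $(z_i)\mapsto(\bar z_{w_L(i)})$. It fixes the point $y_L$ reached from $y_0$ by giving each $L$-block a quarter turn about its midpoint, counterclockwise for $K$ and clockwise for $J$. For $i<j$, let $A_{ij}$ be the continuous argument of $z_j-z_i$ on $Y$ which vanishes at $y_0$. Note that $|A_{ij}(y_L)|\le\pi/2$.

The following statements hold at $y_K$. By Lemma~\ref{lem:fix}(a) they hold on all of $\Fix\rho_K$.
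\begin{itemize}
\item $\operatorname{Im}z_i$ has sign $-\ep_K(i)$. Indeed, it cannot vanish unless $w_K(i)=i$.
\item The $A_{ij}$ satisfy the second condition in (R2) for $L=K$. Indeed, the sums in question are locally constant.
\item The $A_{ij}$ satisfy (R3) for $L=K$. Indeed, for the pairs in question $\operatorname{Im}(z_j-z_i)$ has constant sign.
\end{itemize}
On $\Fix\rho_J$ the same statements hold for $-\operatorname{Im}z_i$ and $-A_{ij}$.

Since $\rho_K\rho_J=\Delta_K\Delta_J$ is periodic, Lemma~\ref{lem:fix}(b) gives $y\in\Fix\rho_J$ and $y'=R_\theta y\in\Fix\rho_K$. Put $\beta_J\{i,j\}=-A_{ij}(y)$ and $\beta_K\{i,j\}=A_{ij}(y')$. Then (R2) and (R3) hold. So \eqref{eq:theta} holds, and $0<\theta<\pi$ because $J\ne K$. Write
\[
z_i(y)=-r_ie^{-\ii\varphi_J(i)},\qquad z_i(y')=-r_ie^{\ii\varphi_K(i)},\qquad r_i\ge0.
\]
Then $r_i=0$ exactly when $i$ is a hub, (R1) holds, and $r_{w_L(i)}=r_i$.

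For $i<j$, the number $\beta_L\{i,j\}$ is an argument of $r_ie^{\ii\varphi_L(i)}-r_je^{\ii\varphi_L(j)}$. For the pairs with different phases, replace each $r_i$ by $r_i^{1-s}$, $0\le s\le1$, and continue this argument. The difference never vanishes, so (R2) and (R3) persist. At $s=1$ we also have (R4).
\end{proof}

\begin{lemma}\label{lem:order}
Suppose that $(J,K)$ has a rotation datum.

\textup{(a)} No gap is a cut in both colours, and no gap is the midpoint of a block in both colours.

\textup{(b)} There is at most one hub. All sources precede all sinks, and a hub lies between them.

\textup{(c)} If $(J,K)$ is primitive, then adjacent points other than a hub have different phases.
\end{lemma}

\begin{proof}
If $i<j$ and $\ep_L(i)\le0\le\ep_L(j)$ in both colours, then (R3) gives $\theta\le0$. This proves (b) and the first claim in (a). A common midpoint gives $\beta_J=\beta_K=\pi/2$ by (R2), so $\theta=\pi$, which is impossible.

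For (c), let $G$ be the set of gaps whose ends have equal phases, and let $g\in G$. If $g$ lies in an $L$-block, then $w_Lg\in G$. If $g=\{i,i+1\}$ is an $L$-cut, then $\ep_L(i)\le0\le\ep_L(i+1)$. These signs are equal, so $w_L$ fixes both ends. Hence joining the ends of all gaps in $G$ gives an invariant partition. It has more than one part, since otherwise all signs would be equal, and so zero. Therefore $G$ is empty.
\end{proof}

Suppose that our primitive pair has a hub $o$. It is the midpoint of its block in both colours. By Lemma~\ref{lem:order}(a), these blocks are not both singletons. If neither were a singleton, (R2) for $\{o-1,o+1\}$ would give $\theta=\pi$. So exactly one is a singleton.

Delete $o$. The rotation datum restricts to the resulting pair, which has no hub. The gap left by $o$ is a cut in one colour and a midpoint in the other, so its ends have different phases. This gap also separates the sources from the sinks. It therefore remains to prove the following.

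\begin{proposition}\label{prop:class}
Let $(J,K)$ be a pair without a hub, having a rotation datum in which adjacent points have different phases. Then, up to symmetry, it is in one of the rows $1,2,\dots,9$. If a cut separates the sources from the sinks, then inserting a hub there gives one of the rows $1^\circ,5^\circ,6^\circ,7^\circ,8^\circ$.
\end{proposition}

These hypotheses are in force for the rest of the section. They are preserved by interchanging the colours, and by reversal, which adds $\pi$ to all phases.

The sources are the points with $\varphi_J\in[0,\theta]$. An $L$-singleton has $\varphi_L=0$ if it is a source and $\varphi_L=\pi$ if it is a sink. Hence
\begin{equation}\label{eq:single}
\text{two adjacent $L$-singletons cannot be both sources or both sinks.}
\end{equation}

Let $k$ be the sum of $\ep_J+\ep_K$ over the sources. If a gap $c$ separates the sources from the sinks, then $k=\sum_{i<c}(\ep_J(i)+\ep_K(i))$. This is the total number of transpositions $(i,j)$ of $w_J$ and of $w_K$ with $i<c<j$.

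\begin{lemma}\label{lem:k}
We have $\theta=\pi k/m$ and $\ell(\Delta_J)+\ell(\Delta_K)=k(m-1)$. If $\gcd(k,m)=1$, then $w_J$ and $w_K$ have at most two fixed points in total.
\end{lemma}

\begin{proof}
Let $\psi$ be the odd $2\pi$-periodic function with $\psi(x)=(\pi-x)/2$ on $(0,2\pi)$. By (R1), $\sum_i\psi(\varphi_L(i))=0$. On the other hand, $\psi(\varphi_J)+\psi(\varphi_K)+\theta/2$ equals $\frac\pi2(\ep_J+\ep_K)$ at a source and vanishes elsewhere. Summing gives $m\theta=\pi k$. The second identity follows from \eqref{eq:theta}.

The permutation $w_Jw_K$ shifts $\varphi_J$ by $-2\pi k/m$, so it is an $m$-cycle if $\gcd(k,m)=1$. In that case $w_J$ and $w_K$ have at least $m-1$ transpositions in total.
\end{proof}

\subsection{Middle gaps}
Call a gap a \emph{middle gap} in either of the following cases:
\begin{itemize}
\item it is the midpoint of a block;
\item it lies in blocks of both colours and, for some $L$, both its ends satisfy $\ep_L\ge0\ge\ep_{L'}$.
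\end{itemize}

\begin{lemma}\label{lem:middle}
Every orbit of gaps contains at most one middle gap.
\end{lemma}

\begin{proof}
For a gap $g$, put $E_L(g)=\pi/2-\beta_L(g)$. Let $\delta(g)\in(0,\pi]$ be the distance on the circle between the phases of its ends. It does not depend on the colour and is constant on orbits. With $\eta=\pi-\theta>0$, (R2) says that
\[
E_J+E_K=\eta,\qquad E_L(w_Lg)=-E_L(g)\quad\text{if $g$ is not an $L$-cut}.
\]
By (R4), $-E_L(g)$ is congruent modulo $\pi$ to the mean of the two phases. So the ends of $g$ have the same nonzero sign $\ep_L$ if and only if $\dist(E_L(g),\pi\ZZ)>\delta(g)/2$. Together with (R3) this gives three possibilities.
\begin{itemize}
\item If $g$ is an $L$-cut, then $E_L(g)\in[\pi/2,3\pi/2)$ and $|E_L(g)-\pi|\le\delta(g)/2$.
\item If $g$ lies in an $L$-block and its ends have different signs, then $|E_L(g)|<\pi/2$.
\item Otherwise $\dist(E_L(g),\pi\ZZ)>\delta(g)/2$.
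\end{itemize}

We claim that $|E_L(g)|<\pi$ whenever $g$ is not an $L$-cut. Choose such $(g,L)$ with $E_L(g)$ maximal, and suppose that $E_L(g)\ge\pi$. Then $E_L(g)>\pi+\delta(g)/2$. Now $E_{L'}(w_Lg)=E_L(g)+\eta$, so $w_Lg$ is an $L'$-cut by maximality. This contradicts the bound for cuts. The lower bound follows by taking mirrors.

If $g$ is the midpoint of an $L$-block, then $E_L(g)=0$ and $E_{L'}(g)=\eta$. If $g$ is a middle gap of the second kind, then both its phases $\varphi_L$ lie in $[\theta,\pi]$, so their mean $\mu$ lies in $(\theta,\pi)$. By the claim, $E_L(g)$ is $\pi-\mu$ or $-\mu$. The latter would give $E_{L'}(g)>\pi$. So both $E_J(g)$ and $E_K(g)$ are positive.

Thus a middle gap $g$ has $E_J(g),E_K(g)\ge0$, and $E_L(g)>0$ whenever $w_Lg\ne g$. The other gaps of its orbit are reached from $g$ by mirrors of alternating colours. By induction, a gap reached by an $L$-mirror has $E_L<0$, and so $E_{L'}>0$. Such a gap is not a middle gap.
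\end{proof}

\subsection{Central blocks and side blocks}
Let $u$ be the last source and $v$ the first sink. We distinguish two cases.

\smallskip
\emph{Case I. Some gap $c$ between $u$ and $v$ is a cut}, say a $J$-cut. Its left end has $\ep_J\le0$ and is not a sink, so it has $\ep_K=1$. Similarly, its right end has $\ep_K=-1$. So $c$ is the midpoint of a $K$-block $K_0$, and $|K_0|=2k$.

\smallskip
\emph{Case II. The interval $[u,v]$ lies in a $J$-block $J_0$ and in a $K$-block $K_0$.} Their midpoints $z_J,z_K$ lie in $[u,v]$. They are distinct, by Lemma~\ref{lem:order}(a) and because there is no hub. Assume that $z_J<z_K$, and choose a gap $c$ with $z_J\le c\le z_K$.

\smallskip
The blocks containing $c$ are \emph{central}, and $C$ denotes their union. All other blocks are \emph{side} blocks, either \emph{left} or \emph{right} of $c$. Let $t_-$ and $t_+$ be the numbers of points to the left and to the right of $C$, and put $t=t_-+t_+$. We state the next lemma for the left side; the right side is symmetric.

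\begin{lemma}\label{lem:side}
\textup{(a)} If an orbit of gaps meets a side block, then it has a middle gap in that block.

\textup{(b)} In Case II, no orbit of gaps meets both $J_0\cap K_0$ and a side block.

\textup{(c)} Let $t_->0$. Exactly one block $B$ contains both $t_-$ and $t_-+1$; call it \emph{straddling}. The blocks contained in $[1,t_-]$ have size at most two. Each gap $\{i,i+1\}$ with $i\le t_-$ lies in a block of exactly one colour.

\textup{(d)} Let $j=\min B$, and let $B$ have $r$ points in $C$ and $s$ points outside $C$. Then $s\le r$, $s\le2$ and $(j+1)\theta<\pi$. If $s=2$, then $j\ge2$ and $j+1$ is a singleton of the other colour. In particular, $t>0$ implies $\theta<\pi/2$.
\end{lemma}

\begin{proof}
Let $P$ be a left $L$-block. Call its points with $\ep_L\le0$ its \emph{inner half}. They are not sinks, so they have $\ep_{L'}=1$. Being consecutive, they lie in a single $L'$-block $P^+$. Thus the gaps in the inner half are middle gaps. Every gap of $P$ is one of these, the mirror of one of these, or the midpoint of $P$. This proves (a). By Lemma~\ref{lem:middle} we also obtain:
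\begin{equation}\label{eq:outer}
\text{a gap of a left $L$-block with $\ep_L=1$ at both ends is not a middle gap.}
\end{equation}
If $|P|\ge3$, then the inner half of $P$ contains a gap. Applying \eqref{eq:outer} to $P^+$ shows that $P^+$ is central.

(b) Let $g$ be a gap of $J_0\cap K_0$. If $z_J\le g\le z_K$, then $g$ is a middle gap. If $g<z_J$, then $w_Jg$ lies between $g$ and $w_Kg$. So it lies in $J_0\cap K_0$, and it is closer than $g$ to $(z_J+z_K)/2$. If $g>z_K$, the same holds for $w_Kg$. Hence the orbit has a middle gap in $J_0\cap K_0$. Now use (a) and Lemma~\ref{lem:middle}.

(c) The gap $\{t_-,t_-+1\}$ is a cut in the colour of a central block. So it lies in a left block $B$ of the other colour, say $L$. The block $B^+$ is central, so the inner half of $B$ lies in $C$. If $P\subset[1,t_-]$ is a block, then $P^+$ is not central, so $|P|\le2$. The gap of such a block of size two is a midpoint. It therefore lies neither in a second block of size two, by Lemma~\ref{lem:order}(a), nor in $B$, by \eqref{eq:outer}. Since there are no common cuts, (c) follows.

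(d) We have just seen that $s\le r$. By (c), the points $j+1,\dots,t_-$ are $L'$-singletons, and so is $j$ if $j=1$. All of them are sources. So \eqref{eq:single} gives $s\le2$, and $j\ge2$ when $s=2$.

The point $1$ is a singleton in one colour and has phase $\theta$ in the other. The points $1,\dots,j$ are joined by blocks of size two of alternating colours. By (R1), the point $i\le j$ has phase $i\theta$ in the colour of the block containing $\{i,i+1\}$. Then $w_L(j)$ has $\varphi_{L'}=(j+1)\theta$. Each of these points has sign $+1$ in the colour named. So $\theta,2\theta,\dots,(j+1)\theta$ all have positive sine, and $(j+1)\theta<\pi$.
\end{proof}

Put $e=\sum_P\binom{|P|-1}2$, the sum being over the side blocks. Thus the total length of the half twists on the side blocks is $e$ plus the number of gaps in these blocks. Call a side block \emph{large} if it has at least three points.

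\begin{lemma}\label{lem:large}
Suppose that $C=K_0$.

\textup{(a)} If a gap $g$ of $K_0$ lies in a side block, then $w_Kg$ is a $J$-cut.

\textup{(b)} If $\theta\ne\pi/2$, there is at most one large side block. It is straddling, and $(r,s)$ is $(2,1)$, $(2,2)$ or $(3,1)$. Accordingly $e$ is $1$, $3$ or $3$.
\end{lemma}

\begin{proof}
A side block $P$ meeting $K_0$ is a $J$-block and lies on one side of $z_K$, the midpoint of $K_0$. So $w_Kg$ is not in $P$. By Lemmas~\ref{lem:middle} and~\ref{lem:side}(a),(b), it lies in no other side block and not in $J_0$. This proves (a).

Let $P$ be a left block with $r$ points in $K_0$. By (a), $w_K$ sends the $r-2$ interior points of $P\cap K_0$ to adjacent $J$-singletons, and these are sinks. So $r\le3$ by \eqref{eq:single}. If $r=3$, the interior point $y$ has $\varphi_J(w_Ky)=\pi$, that is, $\varphi_J(y)=2\theta-\pi$.

If $P\subset K_0$ and $|P|=3$, then $\varphi_J(y)=0$ and $\theta=\pi/2$. So a large block must be straddling. If $(r,s)=(3,2)$, then $y=w_J(j+1)$ has $\varphi_J(y)=-\theta$. This gives $\theta=\pi/3$, contradicting $(j+1)\theta<\pi$ and $j\ge2$. The three listed values remain.

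Finally, a large straddling left block contains the first gap of $K_0$. By (a), the last gap of $K_0$ is then a $J$-cut. So a straddling right block has $r=1$ and is not large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:class} in Case I}
Here $m=2k+t$. By Lemma~\ref{lem:k}, the half twists on the side blocks have total length
\[
k(m-1)-\binom{2k}2=kt.
\]
If $t=0$, then $J=\emptyset$, and $k=1$ by \eqref{eq:single}. If $k=1$, then all blocks have size at most two and the colours of the gaps alternate. This is row 1.

Let $k\ge2$ and $t\ge1$, so that $\theta<\pi/2$. The gaps of $K_0$ other than $c$ form $k-1$ mirror pairs. Let $d$ be the number of pairs consisting of two $J$-cuts. By Lemma~\ref{lem:large}(a), each other pair has exactly one gap in a side block. So $kt=t+(k-1-d)+e$, that is,
\begin{equation}\label{eq:I}
(k-1)(t-1)+d=e.
\end{equation}

Suppose that $t=1$, say $K=(1,2k)$. By Lemma~\ref{lem:k}, $w_J$ has exactly one fixed point, so it has $k$ transpositions. Its length is also $k$, so all $J$-blocks have size at most two. Then $e=d=0$. The first $J$-block is $\{1,2\}$, and the condition $d=0$ determines the other blocks one after another. This is row 5.

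Suppose that $t\ge2$. Then $e>0$, and we may assume that the large block $B$ is on the left. We go through the possibilities in Lemma~\ref{lem:large}(b), using $\theta=\pi k/(2k+t)$ and $(j+1)\theta<\pi$.
\begin{itemize}
\item $(r,s)=(2,1)$. By \eqref{eq:I}, $k=t=2$ and $d=0$. So $\theta=\pi/3$, $j=1$ and $t_-=t_+=1$. This is row 6.
\item $(r,s)=(2,2)$. Here $t\ge j+1\ge3$, so $k=2$. The only mirror pair meets $B$, so $d=0$ and $t=4$. Then $\theta=\pi/4$, $j=2$, $t_-=3$ and $t_+=1$. This is row 7.
\item $(r,s)=(3,1)$. Two mirror pairs meet $B$, so $k\ge3$ and $d\le k-3$. By \eqref{eq:I}, $t=2$, $k=4$ and $d=0$. Then $\theta=2\pi/5$, $j=1$ and $t_-=t_+=1$. This is row 8.
\end{itemize}
In each instance, $d=0$ and Lemma~\ref{lem:large}(a) determine the remaining $J$-blocks in $K_0$. Inserting a hub at the midpoint $c$ of $K_0$ gives the corresponding row marked with $\circ$.

\subsection{Proof of Proposition~\ref{prop:class} in Case II}
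\emph{Suppose first that neither central block contains the other.} Then $k=|J_0\cap K_0|\ge2$. Let $s_-=|J_0\setminus K_0|$ and $s_+=|K_0\setminus J_0|$.

Since $z_J\in K_0$, the $J$-mirrors of the gaps in $J_0\setminus K_0$ lie in $J_0\cap K_0$. By Lemma~\ref{lem:side}(b), these gaps are $K$-cuts. So all points of $J_0\setminus K_0$, except possibly the first, are $K$-singletons, and they are sources. By \eqref{eq:single}, $s_-\le2$, and $s_-=2$ implies $t_->0$. The same holds on the right.

No gap of $C$ lies in a side block, so $e=0$. Lemma~\ref{lem:k} now reads
\[
\binom{k+s_-}2+\binom{k+s_+}2+t=k(k+s_-+s_++t-1),\qquad\text{that is,}\qquad \binom{s_-}2+\binom{s_+}2=(k-1)t.
\]
The left side of the last equation is at most $t$. If $t>0$, then $k=2$ and, say, $s_-=2$. But then $z_J\notin K_0$, a contradiction. So $t=0$ and $s_-=s_+=1$. This is row 3.

\smallskip
\emph{Now suppose that one central block contains the other.} By symmetry we may assume that $J_0\subset K_0$ and $z_J<z_K$. Let $n=|J_0|$ and $f=2(z_K-z_J)$, and let $x$ be the number of points of $K_0$ to the left of $J_0$. Then
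\[
|K_0|=n+2x+f,\qquad k=n+x,\qquad 2k-m=n-f-t.
\]
Since $z_K\le v\in J_0$, we have $1\le f\le n-1$.

The $f$ points following $J_0$ form the set $w_K(J_0)\setminus J_0$. By Lemma~\ref{lem:side}(b), the first $f-1$ of them are $J$-singletons, and they are sinks. So $f\le2$.

The gaps of $J_0\cup w_K(J_0)$ lie in no side block. The other gaps of $K_0$ form $x$ mirror pairs. Let $d$ be the number of these pairs consisting of two $J$-cuts. Lemmas~\ref{lem:k} and~\ref{lem:large}(a) give
\[
\binom{n+2x+f}2+\binom n2+t+x-d+e=k(m-1),
\]
which simplifies to
\begin{equation}\label{eq:II}
x(n-f-1)+(k-1)t+d=e+\binom f2.
\end{equation}

Suppose that $t>0$. Then $\theta<\pi/2$, so $t>n-f\ge1$. The left side of \eqref{eq:II} is therefore at least $2(k-1)\ge2f+2x$. By Lemma~\ref{lem:large}, $e\le3$, and $e>0$ is possible only if $x\ge1$. Since $f\le2$, the right side is less than $2f+2x$. This is a contradiction.

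So $t=0$ and $K=(m)$. Then $\theta>\pi/2$, and $e=0$ by Lemma~\ref{lem:large}(b).

If $f=1$, then $x(n-2)+d=0$. For $x=0$ this is row 2. For $x>0$ we get $n=2$ and $d=0$. This determines the blocks of size two successively from $J_0$ outwards, and gives row 4.

If $f=2$, then $n\ge3$ and $x(n-3)+d=1$, so $x\ge1$. Suppose that $n=3$. Then $k=x+3$ and $m=2x+5$ are coprime. But $w_J$ fixes $z_J$ and the point following $J_0$, while $w_K$ fixes $z_K$. This contradicts Lemma~\ref{lem:k}. So $n=4$, $x=1$ and $d=0$. This is row 9, and the proof of Proposition~\ref{prop:class} is complete. \qed

\section{Existence of the relations}

Row 0 and the case $m=2$ are clear. For the other entries we first show that $\Delta_J\Delta_K$ is periodic, and then compute $N(J,K)$.

\subsection{A family of periodic braids}
Let $t_\pm\ge0$, $k\ge1$ and $n\in\{2k,2k+1\}$, and put $m=t_-+n+t_+$. Let $D$ be the half twist on the $n$ strands following the first $t_-$. Let $G_-$ be the braid group on the first $t_-+k$ strands, and $G_+$ the braid group on the last $t_++k$ strands.

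In each group $G_\pm$, name the generators $x_{1-t_\pm},\dots,x_{k-1}$, counting from the outside inwards. For $a\in G_-$ and $b\in G_+$, let $[a,b]$ be the conjugacy class of $abD$. Conjugation by $D$ interchanges the two copies of $x_i$ for $i>0$, and fixes $x_i$ for $i<0$. Hence
\begin{equation}\label{eq:moves}
[ax,b]=[a,xb],\qquad [xa,b]=[a,bx],\qquad [ya,b]=[ay,b],\qquad [a,yb]=[a,by],
\end{equation}
where $x$ is any word in the $x_i$ with $i>0$, and $y$ is any word in the $x_i$ with $i<0$. Put
\[
X(t)=(x_0x_1\cdots x_{k-1})(x_{-1}x_0\cdots x_{k-2})\cdots(x_{1-t}x_{2-t}\cdots x_{k-t}),\qquad X(0)=1.
\]
This braid carries the $t$ outer strands across the $k$ inner ones.

\begin{lemma}\label{lem:model}
The braids in the class $[X(t_-),X(t_+)]$ are periodic.
\end{lemma}

\begin{proof}
Place the centre of $D$ at the origin; if $n$ is odd, one point stays there. On each of the two real half-lines, perturb the points slightly so that their arguments increase as their moduli decrease. Now perform the following motion.

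First, turn the $2k$ inner points counterclockwise about the origin, until each group of $k$ is just behind the outer points on the opposite side. This represents $D$. Next, on each side, move the outer group inwards and the inner group outwards, keeping all arguments fixed. The group moving inwards has the larger arguments, so the crossings are positive. This represents $X(t_-)$ and $X(t_+)$. On each side the arguments again increase as the moduli decrease, so a small adjustment closes the loop.

Throughout the motion, the nonzero points have pairwise distinct arguments. The space of such configurations deformation retracts onto the circle of regular polygons inscribed in the unit circle. Every loop in that circle is a periodic braid.
\end{proof}

\begin{proposition}\label{prop:exist}
For each entry of the table outside row 0 with $m\ge3$, the braid $\Delta_J\Delta_K$ is periodic.
\end{proposition}

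\begin{proof}
In rows $1,5,6,7,8$ and in their variants marked with $\circ$, let $D$ be the half twist on the central block. Then $\Delta_J\Delta_K$ lies in a class $[a,b]$, where $a$ and $b$ are the same words for a row and for its variant. We transform this class by \eqref{eq:moves} into that of Lemma~\ref{lem:model}.

For rows 1 and 5 we use a standard observation. A product of consecutive generators, each taken once, is determined by the relative order of $x_i$ and $x_{i+1}$ for all $i$. For any given $i$, the product has the form $w'w''$ or $w''w'$, where $w'$ involves the generators with index at most $i$ and $w''$ involves the others. Exchanging the two factors changes the order of $x_i$ and $x_{i+1}$ only.

In row 1 we have $k=1$. Each of $a,b$ is a product of all generators of its group. The last two moves in \eqref{eq:moves} turn them into $X(t_-)$ and $X(t_+)$.

In row 5 we have $t_-=1$, $t_+=0$ and $k=h$. The class is
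\[
[x_0x_2\cdots,\ x_1x_3\cdots]=[(x_0x_2\cdots)(x_1x_3\cdots),\ 1].
\]
Since $[ax,1]=[a,x]=[xa,1]$, it equals $[X(1),1]$.

In row 6 we have $[x_1x_0x_1,x_0]=[x_0x_1,x_0x_1]$.

In row 7 put $P=x_0x_1x_{-1}x_0$. The half twist on the $J$-block of size four is $x_1x_{-1}P$, and
\[
[x_1x_{-1}Px_{-2},\ x_0]=[Px_{-2}x_{-1},\ x_0x_1]=[X(3),X(1)].
\]

In row 8 we use the identities $x_0x_3x_1x_2x_1=x_3x_2\,x_0x_1x_2$ and $x_0x_1x_2x_3x_2=x_3\,x_0x_1x_2x_3$. They give
\begin{align*}
[x_1x_2x_1\,x_0x_1x_2,\ x_0x_3]&=[x_0x_1x_2,\ x_0x_3x_1x_2x_1]=[x_0x_1x_2x_3x_2,\ x_0x_1x_2]\\
&=[x_0x_1x_2x_3,\ x_0x_1x_2x_3].
\end{align*}

In row 2 we have $\Delta=\Delta_J\gamma$ with $\gamma=T_{h-1}\cdots T_1$ periodic. So $\Delta_J\Delta=\Delta\gamma^{-1}\Delta$ is conjugate to the periodic braid $\Delta^2\gamma^{-1}$. Finally, by \eqref{eq:double}, $\Delta_J\Delta$ is periodic if and only if $\Delta_J\Delta_{J^*}$ is. This derives row 3 from row 2, row 4 from row 1, and row 9 from row 7.
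\end{proof}

\subsection{Minimal lengths}
\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Write $\kappa=p/q$ in lowest terms, and put $a=\Delta_J$, $b=\Delta_K$. By Proposition~\ref{prop:exist} and \S\ref{subs:per}, $(ab)^q=\Delta^{2p}=(ba)^q$, and $w_Jw_K$ has order $q$. So $N(J,K)$ is $q$ or $2q$. Let $z=\brd{ab}q$.

Suppose that $N(J,K)=q$. Then $z=z^{op}$ and $z^2=\Delta^{2p}$, so $z=\Delta^p$ by Lemma~\ref{lem:fix}(c). Conjugation by $z$ fixes $a$ and $b$ if $q$ is even, and interchanges them if $q$ is odd. As $J\ne K$, one of the following holds:
\begin{itemize}
\item[(i)] $q$ is even, $J=J^*$ and $K=K^*$;
\item[(ii)] $p$ and $q$ are odd and $K=J^*$.
\end{itemize}

Conversely, in case (i) the braid $z$ commutes with $\Delta$. So $(z\Delta^{-p})^2=1$ and $z=\Delta^p$. Applying ${}^{op}$ gives the relation of length $q$. In case (ii) we have $z\Delta=\Delta\,\brd{ba}q$, so $(z\Delta^{-p})^2=(ab)^q\Delta^{-2p}=1$. Again $z=\Delta^p$, and conjugating by $\Delta$ gives the relation of length $q$.

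In the table, (i) or (ii) holds exactly in row 1, in row $1^\circ$ with $2i=h$, and in row 3 with $h$ odd. This gives the last column.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Homomorphisms from $\Br^+(A_2)$ and $\Br^+(B_2)$}
Common cuts split a pair into independent pieces, so we assume that there are none. This is the fully supported case of \cite{BGL}. Commas below also denote concatenation of compositions.

\begin{theorem}\label{thm:short}
Let $J\ne K$ and $J\cup K=[1,m-1]$. Up to interchanging $J$ and $K$, the following hold.

\textup{(a)} $N(J,K)=2$ if and only if $K=(m)$ and $J=J^*$.

\textup{(b)} $N(J,K)=3$ if and only if $J=(2w,P)$ and $K=(P,2w)$ for a composition $P$ of some $w\ge1$.

\textup{(c)} $N(J,K)=4$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $K=(m)$ and $N(J,J^*)=2$;
\item[(ii)] $J=(2w,Q,2w)$ and $K=(P,2w+h,P^*)$, where $P$ is a composition of $w\ge1$, $Q$ is a composition of $h\ge0$, and $\Delta_Q$ commutes with $\Delta_{Q^*}$;
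\item[(iii)] $J=(2y+x,P)$ and $K=(Q,2x+y)$, where $P=P^*$ is a composition of $x\ge1$ and $Q=Q^*$ is a composition of $y\ge1$.
\end{itemize}
\end{theorem}

The commutation conditions in (c) are made explicit by applying (a) between consecutive common cuts.

\begin{proof}
If $K=(m)$, use $N(J,(m))=2N(J,J^*)$. Suppose that neither $J$ nor $K$ is $(m)$, and take a primitive quotient. It has no common cut, and neither of its members is a single block. By Theorem~\ref{thm:main}, the only such pairs with $N\le4$ are
\[
((2,1),(1,2)),\qquad((2,2),(1,2,1)),\qquad((2,1,2),(1,3,1)),\qquad((3,1),(1,3)),
\]
with $N=3,4,4,4$ respectively. Apply Theorem~\ref{thm:cable} to each.

The first has a single path, with three vertices, and gives (b). The second and third have a path with four vertices, which forces the compositions at its ends to be $P$ and $P^*$. The hub of the third requires in addition that $N(Q,(h))$ divide $4$. This gives (c)(ii). The fourth has two paths with two vertices each. They require $N(P,(x))\le2$ and $N(Q,(y))\le2$, which gives (c)(iii).
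\end{proof}

The pairs in (b) are exactly the homomorphisms $\Br_3^+\to\Br^+_{3w}$ constructed in \cite[\S6.2]{BGL}, and none of them has $J=J^*$. This proves the first conjecture of \cite[\S6.5]{BGL} for codomains of types $A$ and $B$.

The pairs in (a) and (c) with $J=J^*$ and $K=K^*$ are those of (a), and those of (c)(ii) with $Q=Q^*$. For even $m$ they are the homomorphisms $\Br^+(B_2)\to\Br^+(B_{m/2})$ of \cite[\S6.2]{BGL}. This proves the second conjecture in type $B$.

In type $A$, the conjectured list contains (a) and (c)(iii). It contains (c)(i) and (c)(ii) only when $J$ and $J^*$, respectively $Q$ and $Q^*$, are \emph{weakly orthogonal}. Two subsets are weakly orthogonal if each element lying in just one of them is non-adjacent to all elements of the other. This is stronger than commutation, so the second conjecture needs the correction given by Theorem~\ref{thm:short}(c).

\begin{example}
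Let $m=8$ and $J=\{1,2,3,6\}$, so that $J^*=\{2,5,6,7\}$. The braids $\Delta_J=\Delta_{\{1,2,3\}}T_6$ and $\Delta_{J^*}=T_2\Delta_{\{5,6,7\}}$ commute. So $\widehat T_1\mapsto\Delta_J$, $\widehat T_2\mapsto\Delta$ is a fully supported standard homomorphism $\Br^+(B_2)\to\Br_8^+$. It is not in the conjectured list, because $1\in J\setminus J^*$ is adjacent to $2\in J^*$.
\end{example}

\begin{remark}
Conjecture 1.4 of \cite{BGL} predicts that a standard homomorphism is injective if it is injective on generators and its relations have minimal length. This fails as stated. In $\Br^+_4$ we have $N(\{1\},(4))=4$. The resulting homomorphism from $\Br^+(B_2)$ identifies the distinct elements $\widehat T_1\widehat T_2^2$ and $\widehat T_2^2\widehat T_1$, since $\Delta^2$ is central.
\end{remark}

\subsection{Two conjectural families}
The next statement contains the third and fourth conjectures of \cite[\S6.5]{BGL}. The parameters of the third are $a=n-x-1$ and $b=y+1$.

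\begin{corollary}
\textup{(a)} Let $J=(n-x,1^x)$ and $K=(1^y,n-y)$, where $x\ge1$, $y\ge0$ and $x+y\le n-2$. Then $\Delta_J$ and $\Delta_K$ satisfy the relation of length
\begin{itemize}
\item $2n/(x+y)$, if $x+y$ divides $n$;
\item $n/y$, if $x=y$ and $n/y$ is an odd integer;
\item $6$, if $n=x+2y$ and $x>y$.
\end{itemize}

\textup{(b)} For $2\le i\le n-2$, the minimal relation between $T_iT_n$ and $\Delta_{[1,n-1]}$ in $\Br^+_{n+1}$ has length $6$ if $|2i-n|\le1$, and $12$ otherwise.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:cable}. In (a), each composition $L_i$ below is a single block or consists of singletons, so any two of the same size have $N\le2$.

If $n=h(x+y)$, take parts of sizes $y,x,\dots,y,x$, omitting empty parts. For $y>0$ the quotient is in row 3 on $2h$ points, and for $y=0$ it is $((h-1,1),(h))$. In both cases all paths have $h$ vertices, so $N(J,K)$ divides $2h$.

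In the second case take $h=n/y$ parts of size $y$. The quotient is $((h-1,1),(1,h-1))$, with $N=h$. It has one path, and the compositions at both ends are $(1^y)$.

In the third case take parts of sizes $y,y,x-y,y$. The quotient is $((2,1,1),(1,3))$, with $N=6$, and its paths have three vertices and one vertex.

In (b) take the parts $\{1\}$, $[2,n-1]$, $\{n\}$, $\{n+1\}$. The quotient is $((1,1,2),(3,1))$, with $N=6$. Its hub carries the pair formed by $\{i-1\}$ and the single block $(n-2)$. By \eqref{eq:double}, this pair has $N\le2$ if $2i=n$, $N=6$ if $|2i-n|=1$, and $N=4$ otherwise.
\end{proof}

\end{document}
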